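\documentclass[12pt]{article}

\usepackage[tbtags]{amsmath}
\usepackage{amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{A short proof of the Rodrigues formula for the Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Rodrigues formula of Lapointe and Vinet is derived directly from the
three conditions that define the Jack polynomials. The main step is to
observe that a Dunkl operator acts on the Cauchy kernel by adding an edge
to a matching.
\end{abstract}

\section{Introduction}

For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\dots)$, we write
$|\lambda|$ for the sum of its parts, $\ell(\lambda)$ for the number of
nonzero parts and $m_i(\lambda)$ for the number of parts equal to $i$. The
dominance relation $\mu\le\lambda$ means that $|\mu|=|\lambda|$ and that
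$\mu_1+\dots+\mu_r\le\lambda_1+\dots+\lambda_r$ for every $r$. Adding $1$ to
each of $\lambda_1,\dots,\lambda_k$ gives the partition $\lambda+1^k$.

We work over $\mathbb Q(\alpha)$, with $\alpha$ an indeterminate, and denote
by $m_\lambda$ and $p_\lambda$ the monomial and power sum symmetric
functions. The scalar product is
\begin{equation}
\langle p_\lambda,p_\mu\rangle
 =\delta_{\lambda\mu}\,\alpha^{\ell(\lambda)}
  \prod_{i\ge1} i^{m_i(\lambda)}m_i(\lambda)!\,.
\end{equation}
The Jack functions $J_\lambda$ are the basis of the symmetric functions
defined by the following conditions \cite{St,Ma}:
\begin{align}
\mathrm{(i)}\ & \langle J_\lambda,J_\mu\rangle=0
   \quad\text{for }\lambda\ne\mu,\label{orth}\\
\mathrm{(ii)}\ & J_\lambda=\sum_{\mu\le\lambda}v_{\lambda\mu}(\alpha)\,m_\mu,
   \label{tri}\\
\mathrm{(iii)}\ & v_{\lambda,1^N}=N!\,,\quad\text{where }N=|\lambda|.
   \label{norm}
\end{align}
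Inverting \eqref{tri} expresses $m_\lambda$ through the $J_\mu$ with
$\mu\le\lambda$. The Jack polynomial $J_\lambda(x)$ in $x=(x_1,\dots,x_n)$ is
obtained by setting all other variables to zero. By \eqref{tri}, it vanishes
when $\ell(\lambda)>n$, and the remaining $J_\lambda(x)$ form a basis of the
symmetric polynomials in $x$.

Orthogonality will enter through the Cauchy formula \cite[Prop.~2.1]{St}. If
$y=(y_1,\dots,y_k)$ is a second set of variables, with $k\le n$, and
$b_\lambda=\langle J_\lambda,J_\lambda\rangle^{-1}$, it reads
\begin{equation}\label{cauchy}
\Pi:=\prod_{i=1}^n\prod_{j=1}^k(1-x_iy_j)^{-1/\alpha}
 =\sum_{\ell(\lambda)\le k}b_\lambda\,J_\lambda(x)J_\lambda(y).
\end{equation}
Indeed, expanding $\Pi=\exp\sum_{r\ge1}p_r(x)p_r(y)/(r\alpha)$ gives
$\sum_\lambda p_\lambda(x)p_\lambda(y)/\langle p_\lambda,p_\lambda\rangle$,
and this sum is unchanged when one homogeneous orthogonal basis is replaced
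by another.

Lapointe and Vinet \cite{LV1} found operators that build $J_\lambda(x)$ from
the constant $1$, one column of $\lambda$ at a time. Their proof \cite{LV2}
is a long computation of commutators with the Calogero-Sutherland
Hamiltonian. Later proofs \cite{KN1,KN2,LV3,LV4} treat the more general
Macdonald polynomials, and the shortest that we know are \cite{KN2} and
\cite{LV4}. Both use the joint spectrum of the Macdonald operators. In
addition, \cite{KN2} uses the norm formula, a determinantal expansion and a
reduction to Schur functions, while \cite{LV4} uses the Pieri rule, an
identity of Garsia and Tesler and a ${}_1\phi_1$ summation. To recover the
formula of \cite{LV1} from either, one must still pass to the Jack limit,
identify the limiting operators with those of \cite{LV1}, and reconcile the
hook product normalization with \eqref{norm}.

The proof below needs nothing about the Jack polynomials beyond
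\eqref{orth}--\eqref{cauchy}. We borrow from Kirillov and Noumi
\cite{KN1,KN2} the idea of applying the $k$th creation operator to a kernel
with exactly $k$ auxiliary variables, and Lemma~\ref{kernel} is a Jack
counterpart of their key identity \cite[Lemma~3.3]{KN1}. The simplification
comes from three sources. Both sides of that identity are evaluated by a
single rule on matchings. Triangularity then replaces the spectral theory and
the norm formula. Finally, the normalization is read off from one monomial.

\section{Creation operators}

Let $K_{il}$ exchange $x_i$ and $x_l$. The Dunkl operators \cite{Du1} are
\begin{equation}\label{dunkl}
\nabla_i=\alpha\frac{\partial}{\partial x_i}
 +\sum_{l\ne i}\frac{1}{x_i-x_l}(1-K_{il}),
\qquad D_i=x_i\nabla_i,\qquad 1\le i\le n.
\end{equation}
For a subset $I=\{i_1<\dots<i_k\}$ of $\{1,\dots,n\}$, put
\begin{equation}\label{DI}
x_I=x_{i_1}\dotsm x_{i_k},\qquad
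D_I=(D_{i_1}+1)(D_{i_2}+2)\dotsm(D_{i_k}+k).
\end{equation}
The creation operators of \cite{LV1} are
\begin{equation}\label{B}
B_k^+=\sum_{|I|=k}x_ID_I,\qquad 1\le k\le n.
\end{equation}
The action of $D_i$ on monomials is governed by the geometric sum
\begin{equation}\label{geom}
\frac{x_i}{x_i-x_l}\bigl(x_i^ax_l^b-x_i^bx_l^a\bigr)
 =\sum_{c=b+1}^{a}x_i^cx_l^{a+b-c},\qquad a\ge b.
\end{equation}

We write $\nabla_j^y$, $D_j^y$ and $K_{ij}^y$ for the corresponding operators
in the $k$ variables $y$, and set
\begin{equation}\label{L}
L=\nabla_k^y\dotsm\nabla_2^y\nabla_1^y .
\end{equation}
This operator does not depend on $n$. All these operators are homogeneous,
and they act on formal power series term by term.

\section{The Rodrigues formula}

The result to be proved is the following.

\begin{theorem}[Lapointe and Vinet]\label{main}
If $1\le k\le n$ and $\ell(\lambda)\le k$, then
\begin{equation}\label{step}
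B_k^+J_\lambda(x)=J_{\lambda+1^k}(x).
\end{equation}
Consequently, for every partition $\lambda=(\lambda_1,\dots,\lambda_n)$,
\begin{equation}\label{rod}
J_\lambda(x)=(B_n^+)^{\lambda_n}(B_{n-1}^+)^{\lambda_{n-1}-\lambda_n}
 \dotsm(B_1^+)^{\lambda_1-\lambda_2}\cdot1 .
\end{equation}
\end{theorem}

We shall show that the kernel $\Pi$ turns $B_k^+$ into $L$, and that both
operators are triangular. These two facts leave room for only one Jack
polynomial in $B_k^+J_\lambda$.

\begin{lemma}\label{kernel}
$B_k^+\Pi=L\,\Pi$.
\end{lemma}

\begin{proof}
A \emph{matching} $M$ is a set of edges $(i,j)$, each joining a variable
$x_i$ to a variable $y_j$, such that no variable lies on two edges. A variable
that lies on no edge is \emph{free}. Put
\begin{equation}
\Pi_M=\Pi\prod_{(i,j)\in M}\frac1{1-x_iy_j}.
\end{equation}
Suppose that $x_i$ is free. Then
\[
\alpha\frac{\partial\Pi_M}{\partial x_i}
 =\Pi_M\sum_{j=1}^k\frac{y_j}{1-x_iy_j}.
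\]
If $x_l$ is also free, $K_{il}$ fixes $\Pi_M$. If instead $(l,j)\in M$, then
\[
\frac{1}{x_i-x_l}(1-K_{il})\Pi_M
 =\frac{\Pi_M}{x_i-x_l}\Bigl(1-\frac{1-x_ly_j}{1-x_iy_j}\Bigr)
 =-\Pi_M\frac{y_j}{1-x_iy_j}.
\]
The exchange terms of $\nabla_i$ thus cancel the terms of the derivative in
which $y_j$ is matched, and we obtain the rule
\begin{equation}\label{rule}
\nabla_i\Pi_M=\sum_{y_j\text{ free}}y_j\,\Pi_{M\cup\{(i,j)\}}.
\end{equation}
This computation is equally valid with the roles of $x$ and $y$ exchanged.

Let $r$ be the number of free $y_j$. Since
$x_iy_j\Pi_{M\cup\{(i,j)\}}+\Pi_M=\Pi_{M\cup\{(i,j)\}}$, the rule gives
\begin{equation}\label{rule2}
(D_i+r)\Pi_M=\sum_{y_j\text{ free}}\Pi_{M\cup\{(i,j)\}}.
\end{equation}
Now apply the factors of $D_I$ to $\Pi=\Pi_\emptyset$, from right to left.
Their shifts $k,k-1,\dots,1$ are exactly the successive numbers of free
$y_j$, so \eqref{rule2} applies at each step. Hence $D_I\Pi$ is the sum of
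$\Pi_M$ over the $k!$ matchings of $\{x_i:i\in I\}$ with $y_1,\dots,y_k$, and
\begin{equation}\label{sum}
B_k^+\Pi=\sum_{|M|=k}\Pi_M\prod_{(i,j)\in M}x_i .
\end{equation}
On the other hand, \eqref{rule} with $x$ and $y$ exchanged says that
$\nabla_j^y$ joins a free $y_j$ to a free $x_i$ in all possible ways, with
weight $x_i$. Applying $\nabla_1^y,\dots,\nabla_k^y$ in turn to $\Pi$
therefore gives the same sum \eqref{sum}.
\end{proof}

The series $\Pi_M$ for $M=\{(1,1),\dots,(k,k)\}$ is the generating function
introduced by Dunkl \cite{Du2}, and for $k=n$ it is the nonsymmetric Cauchy
kernel of Sahi \cite{Sa}. The cancellation leading to \eqref{rule} is of the
kind used by Dunkl; here it is applied to all partial matchings and in both
sets of variables.

For $\ell(\lambda)\le k$, let $W_\lambda(x)$ be the span of the monomials in
$x$ of degree $|\lambda|$ in which, for every $r$, any $r$ of the exponents
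add up to at most $\lambda_1+\dots+\lambda_r$. Define $W_\lambda(y)$ in the
same way. The symmetric elements of these spaces are the combinations of the
$m_\mu$ with $\mu\le\lambda$, or equivalently of the $J_\mu$ with
$\mu\le\lambda$.

\begin{lemma}\label{triang}
If $\ell(\lambda)\le k$, then
\begin{equation}
B_k^+J_\lambda(x)\in W_{\lambda+1^k}(x)
\qquad\text{and}\qquad
y_1\dotsm y_k\,LJ_\lambda(y)\in W_\lambda(y).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{geom}, the operator $D_i$ sends $x^\eta$ to a combination of
monomials whose exponent vectors lie on segments joining $\eta$ to
permutations of $\eta$. The conditions defining $W_\lambda(x)$ are convex and
invariant under permutations, so the $D_i$ and the $K_{il}$ preserve
$W_\lambda(x)$. Multiplication by $x_I$, with $|I|=k$, raises a sum of $r$
exponents by at most $\min(r,k)$. This proves the first assertion.

For the second, it is enough to write $y_1\dotsm y_kL$ in terms of the
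$D_j^y$ and $K_{ij}^y$. This is done by a standard identity for the Cherednik
operators \cite{Ch}
\[
\xi_j=D_j^y+\sum_{i<j}K_{ij}^y,
\]
which we now check. Multiplication by $Y=y_1\dotsm y_{j-1}$ commutes with
$\partial/\partial y_j$ and with $K_{ij}^y$ for $i>j$, while
$YK_{ij}^y=(y_i/y_j)K_{ij}^yY$ for $i<j$. Hence
\[
YD_j^y-D_j^yY
 =\sum_{i<j}\frac{y_j}{y_j-y_i}\bigl(K_{ij}^yY-YK_{ij}^y\bigr)
 =\sum_{i<j}K_{ij}^yY,
\]
that is, $y_1\dotsm y_j\nabla_j^y=\xi_j\,y_1\dotsm y_{j-1}$. Taking
$j=k,k-1,\dots,1$ in turn gives $y_1\dotsm y_kL=\xi_k\dotsm\xi_1$, and this
operator preserves $W_\lambda(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In the proof of \eqref{step}, all partitions have at most $k$ parts. By
\eqref{cauchy}, Lemma~\ref{kernel} reads
\begin{equation}\label{expand}
\sum_\lambda b_\lambda\,\bigl(B_k^+J_\lambda(x)\bigr)J_\lambda(y)
 =\sum_\mu b_\mu\,J_\mu(x)\bigl(LJ_\mu(y)\bigr).
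\end{equation}
The left side is symmetric in $y$ and the $J_\mu(x)$ are linearly
independent, so each $LJ_\mu(y)$ is symmetric. Write
$LJ_\mu(y)=\sum_\lambda c_{\mu\lambda}J_\lambda(y)$, and note that the
$c_{\mu\lambda}$ do not depend on $n$. Comparing the coefficients of
$J_\lambda(y)$ in \eqref{expand} gives
\begin{equation}\label{transpose}
B_k^+J_\lambda(x)=\sum_\mu\frac{b_\mu}{b_\lambda}\,c_{\mu\lambda}\,J_\mu(x).
\end{equation}

Suppose that $c_{\mu\lambda}\ne0$. The first assertion of Lemma~\ref{triang},
together with \eqref{transpose}, shows that $\mu\le\lambda+1^k$. Since
$J_\lambda(y)$ occurs in $LJ_\mu(y)$, the monomial expansion of $LJ_\mu(y)$
contains some $m_\nu(y)$ with $\lambda\le\nu$. The second assertion, applied
to $\mu$, then shows that $\lambda+1^k\le\nu+1^k\le\mu$. Thus
$\mu=\lambda+1^k$, and
\begin{equation}\label{prop}
B_k^+J_\lambda(x)=c\,J_{\lambda+1^k}(x),
\end{equation}
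with the same constant $c$ for all $n\ge k$.

To find $c$, take $n=|\lambda|+k$ and compare the coefficients of
$x_1\dotsm x_n$ in \eqref{prop}. By \eqref{norm}, the right side gives
$c\,n!$. On the left, expand the product $D_I$. Apart from the constant $k!$,
every term has some $D_i=x_i\nabla_i$ with $i\in I$ as its leftmost operator,
so its contribution to $x_ID_IJ_\lambda$ is divisible by $x_i^2$. We may
therefore replace $D_I$ by $k!$. By \eqref{norm} again, the coefficient of
$x_1\dotsm x_n$ in $x_IJ_\lambda$ is $(n-k)!$. The left side thus gives
$\binom nk\,k!\,(n-k)!=n!$, and $c=1$. This proves \eqref{step}.

In \eqref{rod}, the operators act on $J_0=1$ in weakly increasing order of
their indices. Each $B_k^+$ therefore meets a Jack polynomial whose partition
has at most $k$ parts, and \eqref{step} applies. At the end, the $i$th part is
$(\lambda_i-\lambda_{i+1})+\dots+(\lambda_{n-1}-\lambda_n)+\lambda_n
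=\lambda_i$, as required.
\end{proof}

\section{The conjecture of Macdonald and Stanley}

The Rodrigues formula was applied in \cite{LV1} to the following statement,
recorded in \cite{St}.

\begin{conjecture}
Each quotient $v_{\lambda\mu}(\alpha)/\prod_{i\ge1}m_i(\mu)!$ is a polynomial
in $\alpha$ whose coefficients are nonnegative integers.
\end{conjecture}

Knop and Sahi \cite{KS} have since proved it in full, by means of the
nonsymmetric Jack polynomials. The weak form obtained in \cite{LV1} follows at
once from Theorem~\ref{main}.

\begin{theorem}[Lapointe and Vinet]
For all $\lambda$ and $\mu$, we have $v_{\lambda\mu}(\alpha)\in\mathbb
Z[\alpha]$.
\end{theorem}

\begin{proof}
By \eqref{geom}, the $D_i$, and hence the $B_k^+$, preserve the ring
$\mathbb Z[\alpha][x_1,\dots,x_n]$. By \eqref{rod}, this ring contains
$J_\lambda(x)$. For $n\ge|\lambda|$, the coefficient of
$x_1^{\mu_1}\dotsm x_n^{\mu_n}$ in $J_\lambda(x)$ is $v_{\lambda\mu}(\alpha)$.
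\end{proof}

\section{Conclusion}

The argument also accounts for the form of the creation operators. The shifts
$1,2,\dots,k$ in \eqref{DI} count the auxiliary variables that remain to be
matched. With these shifts, \eqref{transpose} says that on the span of the
$J_\lambda$ with $\ell(\lambda)\le k$, the operator $B_k^+$ is the adjoint of
the product of the Dunkl operators in $k$ variables. We have used no
eigenvalue equation, Pieri rule or hook formula, and no commutation relation
between two Dunkl operators. It would be interesting to know whether the rule
\eqref{rule} has an equally simple analogue for the Macdonald polynomials,
which we have not treated.

\end{document}
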